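\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A Short Proof That Greedy Can Beat Pure Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Jukna and Seiwert showed that monotone arithmetic circuits for the
  spanning tree polynomial of the undirected complete graph $K_n$ have
  size $2^{\Omega(\sqrt n)}$. Hence pure dynamic programming needs
  that many operations to solve the minimum spanning tree problem,
  which is easy for the greedy algorithm. We give a short,
  self-contained proof based on one forbidden triangle and one
  injective encoding of permutations. It also raises the bound to
  $2^{\Omega(n)}$, which is optimal up to the constant in the exponent.
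\end{abstract}

\section{Introduction and result}

A \emph{pure} dynamic programming (DP) algorithm performs a sequence
of min (or max) and addition operations that is fixed before the input
weights are known. Jukna and Seiwert~\cite{JS19} proved that such
algorithms are inefficient on the minimum spanning tree problem, the
standard example of a problem solved greedily. They obtained this from
a lower bound for the \emph{spanning tree polynomial}
\[
f_n(x)=\sum_{T}\ \prod_{e\in T}x_e\,,
\]
where $T$ runs over the spanning trees of the undirected complete
graph $K_n$ on $[n]=\{1,\ldots,n\}$. We identify a multilinear
monomial with its set of edges.

A \emph{monotone arithmetic circuit} has input nodes holding variables
or nonnegative reals, and $+$ and $\times$ gates of fan-in two. Its
\emph{size} is the number of gates, and $L(f)$ denotes the least size
of such a circuit for~$f$. The main theorem of~\cite{JS19} states that
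$L(f_n)=2^{\Omega(\sqrt n)}$. We prove the following stronger
statement by a simpler argument.

\begin{thm}\label{thm:main}
  Let $n\geq 7$, and let $f$ be $f_n$ or any other polynomial with the
  same monomials and positive coefficients. Then
  \[
  L(f)\ \geq\ \frac1n\left(\frac{27}{16}\right)^{\lfloor (n-1)/6\rfloor}
  =\ 2^{\Omega(n)}\,.
  \]
\end{thm}

\begin{rem}
  Only the constant in the exponent can be improved. Let $f_S$ be the
  spanning tree polynomial on the vertex set $S$, with $f_S=1$ if
  $|S|=1$. For $|S|\geq 2$, fix distinct $u,v\in S$. Cutting each tree
  at the first edge of its path from $u$ to $v$ gives
  \[
  f_S=\sum_{W\colon v\in W\subseteq S\setminus\{u\}}
  f_W\, f_{S\setminus W}\sum_{w\in W}x_{uw}\,,
  \]
  and hence $L(f_n)=O(n3^n)$.
\end{rem}

\paragraph{Consequence for pure DP algorithms}
A pure DP algorithm is a \emph{tropical} circuit: its gates are
$(\min,+)$ or $(\max,+)$, and its input nodes hold variables or
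nonnegative reals. The passage from tropical to arithmetic circuits is
due to Jerrum and Snir~\cite{jerrum}; see also Jukna~\cite{juk15}. The
proof of Theorem~\ref{thm:main} does not use it, but for completeness
we prove the case needed for spanning trees.

\begin{lem}\label{lem:trop}
  Suppose that a $(\min,+)$ circuit of size $t$ computes the minimum
  weight of a spanning tree of $K_n$ for all nonnegative edge weights,
  or that a $(\max,+)$ circuit of size $t$ computes the maximum
  weight. Then $L(f)\leq t$ for some polynomial $f$ as in
  Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
  Consider minimization first. Replace $\min$ by $+$, addition by
  $\times$, and all constants by $1$. Let $P$ be the resulting
  polynomial and $A$ the set of its exponent vectors. The tropical
  circuit computes $\min_{a\in A}(\langle a,x\rangle+c_a)$ for some
  constants $c_a$. Scaling $x$ by a factor tending to infinity shows
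  that the minimum weight of a spanning tree also equals
  $\min_{a\in A}\langle a,x\rangle$.

  Every monomial of $P$ contains a spanning tree, as is seen by giving
  weight $0$ to its edges and $1$ to the others. Now give weight $1$
  to the edges of a spanning tree $T$ and weight $n$ to the others.
  Some monomial of $P$ has weight $n-1$. It uses only edges of $T$ and
  contains a spanning tree, so it equals~$T$. Thus the monomials of
  the lowest-degree part $f$ of $P$ are exactly the spanning trees. To
  compute $f$, bypass each $+$ gate whose two inputs have different
  lowest degrees, keeping the input with the smaller one.

  For maximization, the $0$-$1$ weightings show that every monomial of
  $P$ is a forest without repeated edges, and that every spanning tree
  occurs. Take the highest-degree part instead.
\end{proof}

\paragraph{Greedy versus pure DP}
Kruskal's greedy algorithm~\cite{kruskal} finds a minimum spanning
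tree of $K_n$ with $O(n^2\log n)$ operations. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:trop}, a pure DP algorithm
needs $2^{\Omega(n)}$ operations just to compute its weight.

\paragraph{Directed and undirected trees}
For \emph{directed} spanning trees, a $2^{\Omega(n)}$ bound goes back
to Jerrum and Snir~\cite{jerrum}. It was extended to expanders by
Chattopadhyay, Datta, Ghosal and Mukhopadhyay~\cite{CDGM}, and to
tropical circuits with scalar multiplication by Hertrich and
Stargalla~\cite{HS}. The reason for the directed bound is that an edge
between the two sides of a product can be used in only one direction,
since otherwise a $2$-cycle appears. This needs separate variables for
the two directions.

For undirected trees, we know of no better bound or simpler proof than
that of~\cite{JS19}. (The first version of that paper announced
$2^{\Omega(n)}$; the revised and published versions claim
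$2^{\Omega(\sqrt n)}$.) That proof counts forests of $\Theta(\sqrt n)$
large stars. It uses a forbidden $4$-cycle, a density argument to find
``rich'' vertices, separate counts for forests with and without a rich
center, and a tail bound for the hypergeometric distribution.

From~\cite{JS19} we keep the red--blue coloring of edges and the idea
of counting only special shallow trees. What is new is the choice of
these trees and the way they are counted. In our trees, the edges at a
fixed root give a direction to all other edges. The $2$-cycle of
Jerrum and Snir then becomes a triangle through the root, and none of
the four steps above is needed.

\section{Proof of Theorem~\ref{thm:main}}

Substituting $x_{1n}=1$ and $x_{in}=0$ for $1<i<n$ turns $f$ into a
polynomial of the same kind for $K_{n-1}$, at no cost in gates. So we
may assume that $n=6m+1$ with $m\geq 1$. Call the vertex $r=n$ the
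\emph{root}. For a polynomial $g$, let
\[
U(g)=\{u\in[6m]\colon \mbox{the variable $x_{ru}$ occurs in $g$}\}\,.
\]
A polynomial is \emph{nonnegative} if all its coefficients are. Sums
and products of such polynomials have no cancellations.

We start with a standard decomposition in the style of
Hyafil~\cite{hyafil} and Valiant~\cite{valiant}. Following Raz and
Yehudayoff~\cite{RY}, we balance the number of variables rather than
the degree. Our only change is to count just the variables at the
root.

\begin{lem}\label{lem:dec}
  A polynomial $q$ computed by a monotone circuit of size $t$ can be
  written as
  \[
  q=p+g_1h_1+\cdots+g_sh_s\,,\qquad s\leq t\,,
  \]
  where all polynomials are nonnegative, $|U(p)|\leq 2m$, and
  $2m<|U(g_i)|\leq 4m$ for every~$i$.
\end{lem}

\begin{proof}
  We use induction on $t$. If $|U(q)|\leq 2m$, take $p=q$; this
  includes the case $t=0$. Otherwise, take the first node, in
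  topological order, whose polynomial $g$ has $|U(g)|>2m$. It is a
  gate, and each of its two inputs contributes at most $2m$ elements
  to $U(g)$. Hence $|U(g)|\leq 4m$.

  If this gate is replaced by a new variable $z$, the circuit computes
  a polynomial $Q(x,z)=Q(x,0)+z\,H(x,z)$ with $H$ nonnegative.
  Therefore $q=Q(x,0)+gh$, where $h=H(x,g)$. The polynomial $Q(x,0)$
  has a monotone circuit with $t-1$ gates, so the induction hypothesis
  applies to it.
\end{proof}

The \emph{spider} of a permutation
$\pi=(a_1,b_1,\ldots,a_{3m},b_{3m})$ of $[6m]$ is the spanning tree
made of the $3m$ paths
\[
r - a_i - b_i\,,\qquad i=1,\ldots,3m\,,
\]
which we call its \emph{legs}. A polynomial \emph{covers} $\pi$ if the
spider of $\pi$ is one of its monomials.

\begin{lem}\label{lem:main}
  Let $g$ and $h$ be nonnegative polynomials such that every monomial
  of $gh$ is a spanning tree, and let $k=|U(g)|$. Then $gh$ covers at
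  most $3^{3m}\,k!\,(6m-k)!$ permutations.
\end{lem}

Let us first deduce the theorem. Apply Lemma~\ref{lem:dec} to $f$ with
$t=L(f)$. All $(6m)!$ permutations are covered by $f$. None is covered
by $p$, because a spider has $3m$ edges at the root. So each is
covered by one of the products $g_ih_i$. The monomials of these
products are monomials of $f$, so Lemma~\ref{lem:main} applies to
them, with $2m<k\leq 4m$. In this range
$k!\,(6m-k)!\leq (2m)!\,(4m)!$, and hence
\[
L(f)\ \geq\ \frac{(6m)!}{3^{3m}\,(2m)!\,(4m)!}
\ =\ \frac{1}{3^{3m}}\binom{6m}{2m}
\ \geq\ \frac{1}{3^{3m}}\cdot\frac{3^{6m}}{(6m+1)\,2^{4m}}
\ =\ \frac1n\left(\frac{27}{16}\right)^{m}.
\]
The last inequality holds because $\binom{6m}{2m}2^{4m}$ is the
largest of the $6m+1$ terms in the binomial expansion of $(1+2)^{6m}$.
It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  Let $U=U(g)$ and $V=[6m]\setminus U$. Color an edge \emph{red} if
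  its variable occurs in $g$, and \emph{blue} otherwise. Since $gh$ is
  multilinear, no red variable occurs in $h$. So, in every monomial of
  $gh$, the red edges form a monomial of $g$ and the blue edges form a
  monomial of~$h$.

  \begin{clm}\label{clm:triangle}
    For $u\in U$ and $v\in V$, at most one of the two legs $r-u-v$ and
    $r-v-u$ occurs among the spiders that are monomials of~$gh$.
  \end{clm}

  \begin{proof}
    Suppose that $T$ and $T'$ are monomials of $gh$ containing $r-u-v$
    and $r-v-u$, respectively. The red edges of $T$ together with the
    blue edges of $T'$ form a monomial of $gh$, that is, a tree. This
    tree contains the red edge $ru\in T$ and the blue edge $rv\in T'$.
    It also contains $uv$, whatever its color, since $uv$ lies in both
    $T$ and $T'$. These three edges form a triangle, a contradiction.
  \end{proof}

  Encode each covered permutation $\pi=(a_1,b_1,\ldots,a_{3m},b_{3m})$
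  by the following data:
  \begin{enumerate}
  \item the list of the vertices of $U$, in the order in which they
    appear in $\pi$;
  \item the list of the vertices of $V$, in the order in which they
    appear in $\pi$;
  \item the numbers $c_i=|\{a_i,b_i\}\cap U|\in\{0,1,2\}$ for
    $i=1,\ldots,3m$.
  \end{enumerate}
  There are at most $k!\,(6m-k)!\,3^{3m}$ codes, and the code
  determines $\pi$. Indeed, for $i=1,2,\ldots,3m$ in turn, the set
  $\{a_i,b_i\}$ consists of the next $c_i$ entries of the first list
  and the next $2-c_i$ entries of the second. If both vertices come
  from the same list, that list gives their order. If they come from
  different lists, Claim~\ref{clm:triangle} leaves only one possible
  order.
\end{proof}

\end{document}
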